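\documentclass[11pt,a4paper]{article}
\usepackage[american]{babel}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\vw}{\mathbf{v}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{The discrete Theorema Egregium and the Hopf invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Banchoff and G\"unther proved that the algebraic area of the Gauss image of a polyhedral vertex star in three-space is its angle deficit, up to a summand $2\pi$ that appears when the star crosses itself an odd number of times. We extend this theorem to self-intersecting vertex stars of every even dimension $n$ in $\R^{n+1}$. If the link is an immersed sphere, the algebraic volume of the Gauss image is the intrinsic curvature plus either zero or half the volume of $S^n$. We identify this correction with the Hopf invariant of the link. It therefore vanishes for all such stars if and only if $n\neq 2,4,8$. For $n=4$ it is the parity of the number of quadruple points, whereas for $n=8$ the eightfold points do not detect it. For arbitrary links, we prove a formula with one integer weight for each singular face.

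\vspace{1ex}\noindent
\textbf{2020 Mathematics Subject Classification:} 52B70, 57R42, 55Q25.

\vspace{1ex}\noindent
\textbf{Keywords:} Polyhedral hypersurface, Gauss image, Theorema Egregium, critical point index, Hopf invariant.
\end{abstract}

\raggedbottom
\setlength{\parindent}{0pt}
\setlength{\parskip}{1ex}

\section{Introduction}\label{sec:intro}

For a smooth hypersurface of even dimension $n$, the Jacobian of the Gauss map depends only on the metric. The polyhedral counterpart of the Jacobian is the algebraic volume enclosed by the Gauss image of a vertex star. The counterpart of the intrinsic expression is Banchoff's vertex curvature \cite{B67}, which for $n=2$ is the angle deficit. Banchoff and G\"unther \cite[Theorem~2]{BG} proved that the two agree for embedded stars with $n=2$. They also showed that for a star with self-intersections, $2\pi$ has to be added exactly if the link has an odd number of crossings \cite[Theorem~16]{BG}. Related questions on smooth spherical curves and their duals were studied by Arnold \cite{Ar95}. For \emph{embedded} stars of higher dimension, the equality can be read off from the known theory of additive curvatures and normal cycles \cite{CMS84,Fu94,Sch17}, applied to the solid cone bounded by the star, and we claim no novelty for that case. A self-intersecting star need not bound a solid, and to our knowledge its correction term has not been determined for any $n>2$. In this paper we determine it in all even dimensions, for all stars that are immersed away from the apex. The summand found in \cite{BG} turns out to be exceptional: it exists only for $n=2,4,8$.

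In Section~\ref{sec:Gauss}, we define the Gauss image and state our main Theorem~\ref{th:main}. Following the strategy of \cite{BG}, we compare the critical point index with the winding numbers at a pair of antipodal points. We do so at all faces simultaneously, which gives a formula for arbitrary stars with one integer weight for each singular face. The multiplicities we use at embedded faces are those of the normal cycle, and the comparison is a combinatorial form of the known relation between the antipodal map and duality for normal cycles, see \cite{FM97}.

The correction term is identified in Section~\ref{sec:Hopf}. A polyhedral link cannot in general be approximated by a smooth one with nearby normals, since the normals around a single face need not lie in a hemisphere. Instead, we join the link to a smooth hypersurface by an immersed cobordism and follow the Gauss image through it. This makes the classical theory of the normal degree of smooth immersions available, which is due to Milnor \cite{Mi56} and Kervaire \cite{Ke57}. The correction term becomes the Hopf invariant, and the three exceptional dimensions come from Adams' theorem \cite{Ad60}. Theorems of Freedman \cite{Fr78} and Eccles \cite{Ec80} then show in which dimensions it is a count of multiple points.

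Section~\ref{sec:limits} discusses the hypotheses of the main theorem. For example, a four-dimensional star in general position has one normal polygon for each two-dimensional face. Every such polygon with an odd number of crossings contributes $-2\pi/3$ times the angle of its face to the algebraic volume. We close with an example showing that in odd dimensions the algebraic volume is not intrinsic, not even up to sign.

\section{Critical point index and Gauss images in arbitrary dimension}\label{sec:Gauss}

We fix the notation and formulate Theorem~\ref{th:main} in Section~\ref{sec:main}. Links that bound an immersed manifold are treated in Section~\ref{sec:bound}. In Section~\ref{sec:comparison}, we compare indices and winding numbers for arbitrary stars.

\subsection{Discrete curvature and the main theorem}\label{sec:main}

Let $n\geq 2$, let $\omega_n$ be the volume of the unit sphere $S^n\subset\R^{n+1}$, and let $L$ be a closed oriented combinatorial $(n-1)$-manifold, not necessarily connected. A \textit{vertex star} with \textit{link} $L$ and apex $\vw=0$ assigns to each vertex $u$ of $L$ a unit vector in $\R^{n+1}$, again denoted by $u$, such that the vectors of each simplex are linearly independent. No further general position is assumed. Joining the vectors by geodesic simplices gives a map $f\colon L\to S^n$. At a vertex of a combinatorial manifold, $L$ is a sphere, but other links will be needed in the proofs.

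We count $\emptyset$ as a simplex of $L$. A simplex $\sigma$ with $|\sigma|$ vertices spans a cone $C_\sigma$, a \textit{face} of the star of \textit{codimension} $k(\sigma):=n-|\sigma|$. In particular, $C_\emptyset=\{\vw\}$. Simplices $F$ with $k(F)=0$ are \textit{facets}. The orientation gives each of them a unit normal $\nu_F$.

Let $S_\sigma$ be the unit sphere of $C_\sigma^\perp$, which has dimension $k(\sigma)$, and let $L_\sigma$ be the link of $\sigma$ in $L$. Orthogonal projection to $C_\sigma^\perp$ gives the \textit{normal star} $f_\sigma\colon L_\sigma\to S_\sigma$, whose facet normals are the $\nu_F$ with $F\supseteq\sigma$. We call $\sigma$ \textit{regular} if $L_\sigma$ is a sphere and $f_\sigma$ is injective, and \textit{singular} otherwise. Facets are regular, and so is every simplex that contains a regular one. A non-empty simplex is regular exactly if $f$ is injective near its interior points. The link is \textit{immersed} if $f$ is locally injective, that is, if all non-empty simplices are regular.

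For a space $X$ with a given map to a unit sphere, $X^\xi$ denotes the preimage of the closed hemisphere $\{\langle\xi,\cdot\rangle\geq0\}$. Suppose that $X$ is a finite complex of geodesic simplices and that $\xi$ is \textit{general}, meaning orthogonal to no vertex. Put $H(\tau,\xi):=1$ if $\langle\xi,u\rangle>0$ for all vertices $u$ of $\tau$, and $H(\tau,\xi):=0$ otherwise. Both $X^\xi$ and the preimage of the open hemisphere deformation retract to the subcomplex spanned by the vertices with $\langle\xi,u\rangle>0$. Hence, with $\tau=\emptyset$ included,
\begin{equation}\label{eq:euler}
1-\chi(X^\xi)=\sum_{\tau\in X}(-1)^{|\tau|}H(\tau,\xi).
\end{equation}
The mean value $\gamma(\tau)$ of $H(\tau,\cdot)$ is the normalized exterior angle of $C_\tau$ at its apex. It depends only on the angles between the edges of $C_\tau$.

\begin{definition}
The \textit{critical point index} is $i(\vw,\xi):=1-\chi(L^\xi)$. The \textit{discrete curvature} is
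\[K(\vw):=\frac{\omega_n}{2}\sum_{\tau\in L}(-1)^{|\tau|}\gamma(\tau)=\frac12\int_{S^n}i(\vw,\xi)\,d\xi .\]
\end{definition}

Up to the sign of $\xi$ and the factor $\omega_n/2$, these are the notions of \cite{B67}. The curvature is intrinsic, and for $n=2$ it is the angle deficit.

A \textit{step function} on a sphere is an integer-valued function that is constant on the open cells of a finite arrangement of great hyperspheres. Identities between step functions are understood to hold outside such an arrangement. A step function $m$ on an oriented sphere $S$ defines a top-dimensional chain $m[S]$. For a vertex $u$ of $L_\sigma$ we write $\sigma u:=\sigma\cup\{u\}$. Starting with $S_\emptyset=S^n$, we orient $S_{\sigma u}$ as the boundary of the hemisphere $\{\xi\in S_\sigma:\langle\xi,u\rangle\leq0\}$. This orientation depends on the order of the vertices: $[S_{\sigma uu'}]=-[S_{\sigma u'u}]$.

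If $\sigma$ is regular and not a facet, then $f_\sigma(L_\sigma)$ cuts $S_\sigma$ into two closed regions. All normals point out of the same one, which we call $\Omega_\sigma$. For a facet, $\Omega_F:=\{-\nu_F\}$.

\begin{definition}
The \textit{multiplicity function} of a regular simplex $\sigma$ is
\begin{equation}\label{eq:mult}
w_\sigma(\xi):=1-\chi(\Omega_\sigma^\xi),\qquad \xi\in S_\sigma .
\end{equation}
If the link is immersed, the \textit{Gauss image} of the star is the $(n-1)$-chain
\[g(\vw):=\sum_{u}w_u[S_u],\]
where $u$ runs through the vertices of $L$. A \textit{winding number function} is a step function $w$ on $S^n$ with $\partial(w[S^n])=g(\vw)$. Its integral $A(g(\vw)):=\int_{S^n}w$ is the \textit{algebraic volume} of the Gauss image.
\end{definition}

By Lemma~\ref{lem:existence} below, $w$ exists and is unique up to an additive integer. So the Gauss image determines its algebraic volume modulo $\omega_n$.

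\begin{example}
For a facet, $w_F(\nu_F)=1$ and $w_F(-\nu_F)=0$. If $\Omega_\sigma$ is convex, then $w_\sigma$ is the indicator function of its polar. If $k(\sigma)=1$, then $w_\sigma$ is supported on the shorter arc between the two adjacent normals, with value $1$ at a convex and $-1$ at a reflex dihedral angle. For $n=2$, the chain $g(\vw)$ is thus the polygon of face normals considered in \cite{BG}.
\end{example}

Let $\varphi\colon M\to S^n$ be a smooth immersion of a closed oriented $(n-1)$-manifold with unit normal $\nu\colon M\to S^n$. The pair $(\varphi,\nu)$ frames the normal bundle of $M$ in $\R^{n+1}$. The Pontryagin--Thom construction therefore yields an element of the stable homotopy group $\pi^s_{n-1}$. Its \textit{Hopf invariant} $h(\varphi)\in\Z_2$ is $1$ if $\mathrm{Sq}^n$ acts non-trivially on the cohomology of its mapping cone, and $0$ otherwise.

\begin{definition}
We call $\varphi$ a \textit{smooth companion} of the immersed link $f\colon L\to S^n$ if $f$ and $\varphi$ extend to a locally injective continuous map $\Phi\colon W\to S^n$ of a compact topological $n$-manifold with $\partial W=L\sqcup M$, such that all normals point out of $W$.

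An immersed link is \textit{generic} if each point with at least $n$ preimages has exactly $n$, and these lie in the interiors of facets with linearly independent normals. We denote the number of these \textit{$n$-fold points} by $\theta(\vw)$.
\end{definition}

Every immersed link has a smooth companion by Lemma~\ref{lem:companion}.

\begin{theorem}\label{th:main}
Let $n$ be even, and let $\vw$ be the apex of a vertex star in $\R^{n+1}$ whose link is an immersed sphere. Then all smooth companions of the link have the same Hopf invariant $c(\vw)\in\{0,1\}$, and
\begin{equation}\label{eq:main}
A(g(\vw))\equiv K(\vw)+c(\vw)\,\frac{\omega_n}{2}\pmod{\omega_n}.
\end{equation}
More precisely, exactly one winding number function satisfies $w(\xi)+w(-\xi)=i(\vw,\xi)+c(\vw)$, and for this function \eqref{eq:main} is an equality. Furthermore:
\begin{enumerate}
\item If the star is embedded, then $c(\vw)=0$ and $w(\xi)=1-\chi(\Omega_\emptyset^\xi)$.
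\item If $n\notin\{2,4,8\}$, then $c(\vw)=0$ regardless of the self-intersections.
\item If $n\in\{2,4,8\}$, then both values of $c(\vw)$ occur.
\item Let the link be generic. If $n\in\{2,4\}$, then $c(\vw)\equiv\theta(\vw)\pmod 2$. If $n=8$, then $\theta(\vw)$ is always even.
\end{enumerate}
\end{theorem}

For $n=2$, parts (i) and (iv) are the formulas of Theorems~2 and~16 of \cite{BG}.

\subsection{Links that bound}\label{sec:bound}

We use two theorems of Brown \cite{Br60,Br62}: a locally flat $(k-1)$-sphere in $S^k$ is the image of the equator under a homeomorphism of $S^k$, and a closed two-sided locally flat hypersurface in a manifold has a bicollar. The following consequence is well known.

\begin{lemma}\label{lem:ball}
If $\sigma$ is regular, then $\Omega_\sigma$ is a topological ball. The local sheets of an immersed link are topologically locally flat.
\end{lemma}
\begin{proof}
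We show by induction on $k(\sigma)$ that $(S_\sigma,f_\sigma(L_\sigma))$ is homeomorphic to the standard pair of spheres. This is clear for $k(\sigma)\leq1$. Near an interior point of a simplex $\tau\neq\emptyset$ of $L_\sigma$, the pair is the product of a Euclidean space with the open cone over the pair belonging to $\sigma\cup\tau$. So it is locally flat by induction, and Brown's theorem applies. The same local description gives the second statement.
\end{proof}

The next proposition and its proof include the case $n=1$.

\begin{proposition}\label{prop:bound}
Let $f\colon L\to S^n$ be an immersed link. Suppose that $f$ extends to a locally injective continuous map $\Phi\colon W\to S^n$ of a compact topological $n$-manifold with $\partial W=L$, such that the normals point out of $W$. Then $m(\xi):=1-\chi(W^\xi)$ is a winding number function, and
\begin{equation}\label{eq:bound}
m(\xi)+(-1)^n m(-\xi)=i(\vw,\xi)+(-1)^n\bigl(1-\chi(W)\bigr).
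\end{equation}
\end{proposition}
\begin{proof}
By invariance of domain, $\Phi$ is a local homeomorphism on $W\setminus L$, and it identifies $W$ near a point of $L$ with the inner side of the local sheet. Choose a geodesic triangulation of $S^n$ in which the image of each simplex of $L$ is a subcomplex. Over each open simplex, $\Phi$ is a proper local homeomorphism and hence a trivial covering. So the triangulation lifts to $W$, and we can apply \eqref{eq:euler} to $X=W$.

Let $p$ be a vertex of $W$, and let $Q_p\subset\Phi(p)^\perp$ be the tangent cone of $W$ at $p$. Let $\xi$ cross $\Phi(p)^\perp$ at a generic point $\xi_0$, from the positive to the negative side. Then the terms of \eqref{eq:euler} with $p\in\tau$ disappear. By \eqref{eq:euler} for the link of $p$ in $W$, this increases $m$ by
\[1-\chi\bigl((Q_p\cap S^n)^{\xi_0}\bigr).\]
If several vertices define the same hypersphere, no simplex contains two of them, so their contributions add up. If $p$ is a vertex of $L$, then $Q_p\cap S^n=\Omega_p$, and the contribution is $w_p(\xi_0)$. Otherwise $Q_p$ is invariant under the translations along some line, and the generic vector $\xi_0$ is not orthogonal to that line. Then $Q_p\cap\{\langle\xi_0,\cdot\rangle=1\}$ is a translate of the cone $Q_p\cap\xi_0^\perp$. It is contractible, so the contribution is zero. This proves $\partial(m[S^n])=g(\vw)$.

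For \eqref{eq:bound}, we use the Euler characteristic $\chi_c$ with compact supports. It is additive, and on a $d$-manifold without boundary it equals $(-1)^d\chi$ by Poincar\'e duality. Let $O$ and $O'$ be the parts of $W\setminus L$ and of $L$ on which $\langle\xi,\Phi\rangle>0$. For general $\xi$, they are homotopy equivalent to $W^\xi$ and $L^\xi$. The decomposition $W=W^{-\xi}\sqcup O\sqcup O'$ therefore gives
\[\chi(W)=\chi(W^{-\xi})+(-1)^n\chi(W^\xi)-(-1)^n\chi(L^\xi),\]
which is equivalent to \eqref{eq:bound}.
\end{proof}

\subsection{Comparison of indices with multiplicities at all faces}\label{sec:comparison}

In this subsection, the link need not be immersed. A family of step functions $m_\sigma$ on the spheres $S_\sigma$ satisfies the \textit{crossing rule} at a simplex $\sigma$ with $k(\sigma)\geq1$ if
\begin{equation}\label{eq:crossing}
\partial\bigl(m_\sigma[S_\sigma]\bigr)=\sum_{u}m_{\sigma u}[S_{\sigma u}],
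\end{equation}
where $u$ runs through the vertices of $L_\sigma$. In words, $m_\sigma$ increases by $m_{\sigma u}(\xi_0)$ when $\xi$ passes from $\langle\xi,u\rangle>0$ to $\langle\xi,u\rangle<0$ through a generic point $\xi_0$. Contributions of coinciding hyperspheres are added, and there are no other jumps.

\begin{definition}
A \textit{Gauss system} is a family $(w_\sigma)_{\sigma\in L}$ of step functions that is given by \eqref{eq:mult} at regular simplices and satisfies the crossing rule at all simplices other than facets.
\end{definition}

\begin{lemma}\label{lem:existence}
Every vertex star has a Gauss system. At a singular simplex $\sigma$, the functions $w_\tau$ with $\tau\supsetneq\sigma$ determine $w_\sigma$ up to an arbitrary additive integer. In particular, an immersed link has a winding number function $w=w_\emptyset$, and any two differ by an integer.
\end{lemma}
\begin{proof}
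We use induction on $k=k(\sigma)\geq1$. If $\sigma$ is regular, we apply Proposition~\ref{prop:bound} to its normal star and $W=\Omega_\sigma$. This shows that the functions \eqref{eq:mult} satisfy the crossing rule at $\sigma$.

Let $\sigma$ be singular. If $k=1$, the right-hand side of \eqref{eq:crossing} consists of the two adjacent normals. They carry opposite signs because the two facets are coherently oriented. If $k\geq2$, the boundary of the right-hand side is $\sum_{u,u'}w_{\sigma uu'}[S_{\sigma uu'}]$ by induction, and this sum vanishes by antisymmetry. In both cases, the right-hand side is a reduced $(k-1)$-cycle in a $k$-sphere. So it bounds a $k$-chain, which is unique up to a multiple of $[S_\sigma]$.
\end{proof}

\begin{theorem}\label{th:general}
For every vertex star and every Gauss system, there are unique integers $c(\tau)$, $\tau\in L$, such that for all $\sigma\in L$ and $\xi\in S_\sigma$,
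\begin{equation}\label{eq:general}
w_\sigma(\xi)+(-1)^{k(\sigma)}w_\sigma(-\xi)=\sum_{\tau\supseteq\sigma}(-1)^{|\tau|-|\sigma|}\bigl(1+c(\tau)\bigr)H(\tau\setminus\sigma,\xi).
\end{equation}
They vanish at regular simplices. If $n$ is even, then
\begin{equation}\label{eq:volume}
\int_{S^n}w_\emptyset(\xi)\,d\xi=K(\vw)+\frac{\omega_n}{2}\sum_{\tau\textnormal{ singular}}(-1)^{|\tau|}c(\tau)\gamma(\tau).
\end{equation}
\end{theorem}
\begin{proof}
Denote the two sides of \eqref{eq:general} by $l_\sigma$ and $r_\sigma$. When $\xi$ crosses $S_{\sigma u}$ at $\xi_0$, its antipode crosses $S_{\sigma u}$ at $-\xi_0$ in the opposite direction. Since $k(\sigma u)=k(\sigma)-1$, the family $(l_\sigma)$ satisfies the crossing rule. So does $(r_\sigma)$, for any choice of the integers $c(\tau)$: the terms that disappear at the crossing are those with $u\in\tau$, and they add up to $-r_{\sigma u}(\xi_0)$.

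At a facet $F$, Equation~\eqref{eq:general} says that $c(F)=0$. Suppose that it holds at all simplices properly containing $\sigma$. Then $l_\sigma-r_\sigma$ has no jumps, so it is constant on the connected sphere $S_\sigma$. Since $c(\sigma)$ enters $r_\sigma$ as an additive constant, exactly one value of $c(\sigma)$ gives $l_\sigma=r_\sigma$.

If $\sigma$ is regular, then $c(\tau)=0$ for all $\tau\supsetneq\sigma$ by induction. So $r_\sigma(\xi)=1-\chi(L_\sigma^\xi)+c(\sigma)$ by \eqref{eq:euler}. On the other hand, $\chi(\Omega_\sigma)=1$ by Lemma~\ref{lem:ball}, so \eqref{eq:bound} gives $l_\sigma(\xi)=1-\chi(L_\sigma^\xi)$. Hence $c(\sigma)=0$. Finally, \eqref{eq:volume} follows by integrating \eqref{eq:general} for $\sigma=\emptyset$.
\end{proof}

\section{The correction term and the Hopf invariant}\label{sec:Hopf}

Throughout this section, $n$ is even and links are immersed. Theorem~\ref{th:general} then gives, for any winding number function,
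\begin{equation}\label{eq:immersed}
w(\xi)+w(-\xi)=i(\vw,\xi)+c
\end{equation}
with an integer $c$. Adding $1$ to $w$ adds $2$ to $c$, so it remains to find the parity of $c$. We put
\begin{equation}\label{eq:kappa}
\kappa(L):=w(\xi)-w(-\xi)+\chi(L^\xi)\in\Z_2 .
\end{equation}
By \eqref{eq:immersed}, $\kappa(L)=1+c$ in $\Z_2$. So $\kappa(L)$ depends on the map $f$, but neither on $w$ nor on the general vector $\xi$. It is additive under disjoint unions of links. For $n=2$, the difference $w(\xi)-w(-\xi)$ is the normal degree of \cite{BG}.

We compute $\kappa(L)$ for almost smooth links in Section~\ref{sec:smooth} and for all links in Section~\ref{sec:companion}. Section~\ref{sec:multiple} deals with multiple points, and Section~\ref{sec:proof} contains the proof of Theorem~\ref{th:main}. Homology is taken with coefficients in $\Z_2$.

\subsection{Smooth links and their polyhedral approximations}\label{sec:smooth}

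Let $V:=\{(x,y)\in S^n\times S^n:\langle x,y\rangle=0\}$. Since $n$ is even, $H_{n-1}(V)=\Z_2$, generated by a fiber $\{y=y_0\}$. The \textit{curvatura integra} $\kappa(\varphi)\in\Z_2$ of a smooth immersion $\varphi\colon M\to S^n$ is the homology class of $(\varphi,\nu)\colon M\to V$. The \textit{semicharacteristic} of a closed $(n-1)$-manifold is
\[\chi_{1/2}(M):=\sum_{j<n/2}\dim H_j(M)\in\Z_2 .\]
We quote the following results from differential topology.

\begin{theorem}\label{th:quoted}
Let $n$ be even, and let $\varphi\colon M\to S^n$ be a smooth immersion of a closed oriented $(n-1)$-manifold.
\begin{enumerate}
\item \textnormal{(Kervaire \cite{Ke57})} $h(\varphi)=\kappa(\varphi)+\chi_{1/2}(M)$.
\item \textnormal{(Adams \cite{Ad60})} If $n\notin\{2,4,8\}$, then $h(\varphi)=0$.
\item Let $\varphi$ be self-transverse. Its number of $n$-fold points is congruent to $h(\varphi)$ modulo two if $n=2$ \textnormal{(Whitney \cite{W37})} or $n=4$ \textnormal{(Freedman \cite{Fr78})}. It is even if $n\geq6$ \textnormal{(Eccles \cite{Ec80})}.
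\end{enumerate}
\end{theorem}

Kervaire's theorem concerns framed submanifolds of Euclidean space. To apply it, one adds constant normal vectors to $(\varphi,\nu)$ and perturbs $\varphi$ to an embedding. The corresponding inclusion of Stiefel manifolds is an isomorphism on $H_{n-1}$. The results in (iii) concern immersions into $\R^n$ and apply after stereographic projection.

We first bring $\kappa(\varphi)$ into the form \eqref{eq:kappa}.

\begin{lemma}\label{lem:smooth}
Let $\pm\xi\notin\nu(M)$, and let $d(\xi)\in\Z_2$ be the intersection number of $\nu$ with a great circle arc $\Gamma$ from $\xi$ to $-\xi$. Then $\kappa(\varphi)=d(\xi)+\chi(M^\xi)$.
\end{lemma}
\begin{proof}
The critical points of the height function $\langle\xi,\varphi\rangle$ are the points at which $\xi$ lies in the span of $\varphi$ and $\nu$. So zero is a regular value, and the right-hand side is locally constant in $\xi$. We may thus assume that the height function is a Morse function. Consider
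\[Z_1:=\{(x,y)\in V:\xi\in\R_{\geq0}\,x+\R y\},\qquad Z_2:=\{(x,y)\in V:y\in\Gamma\}.\]
Both are compact $n$-manifolds with boundary $\{y=\pm\xi\}$, so $Z_1+Z_2$ is a cycle in the $(2n-1)$-manifold $V$. The interior of $Z_1$ is a smooth section of $(x,y)\mapsto y$ over $S^n\setminus\{\pm\xi\}$. Hence the cycle meets a fiber over $y_0\notin\Gamma$ once and transversely. It follows that $\kappa(\varphi)$ is the intersection number of $(\varphi,\nu)$ with $Z_1+Z_2$.

The part $Z_2$ contributes $d(\xi)$. The part $Z_1$ lies in the transverse zero set of the section ``projection of $\xi$'' of the vector bundle $\{x,y\}^\perp$ over $V$. This section pulls back to the gradient of the height function. So the intersections with $Z_1$ are transverse, and they are the critical points of positive height. By Morse theory, their number has the parity of $\chi(M^\xi)$.
\end{proof}

To compare the smooth and the polyhedral Gauss image, we have to locate the latter.

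\begin{lemma}\label{lem:support}
Let $\sigma$ be regular, and let the normals $\nu_F$, $F\supseteq\sigma$, lie in an open hemisphere. Then $w_\sigma$ vanishes outside their spherical convex hull.
\end{lemma}
\begin{proof}
Let $\xi\in S_\sigma$ be a generic point outside the hull. By separation, there is an $a\in C_\sigma^\perp$ with $\langle a,\xi\rangle>0$ and $\langle a,\nu_F\rangle<0$ for all $F\supseteq\sigma$. Let $Q$ be the cone over $\Omega_\sigma$. A ray of direction $a$ that starts at a generic interior point of $Q$ can meet $\partial Q$ only in the interiors of facets, and there it cannot leave $Q$. Taking the closure, we get $Q+\R_{\geq0}\,a\subseteq Q$. So $Q\cap\{\langle\xi,\cdot\rangle>0\}$ is star-shaped with respect to $a$, and $\chi(\Omega_\sigma^\xi)=1$.
\end{proof}

We use Whitehead's theory of smooth triangulations \cite[\S\S8--10]{Mu66}. The manifold $M$ has a smooth triangulation, which is a combinatorial manifold. It has arbitrarily fine subdivisions $L'$ on which the linear interpolation of $\varphi\colon M\to\R^{n+1}$ is arbitrarily $C^1$-close to $\varphi$ on all simplices. A map that is sufficiently close in this sense to an immersion or an embedding is again locally injective or injective, respectively. After radial projection, we obtain immersed links $f'\colon L'\to S^n$ that converge to $\varphi$ in the same sense and whose facet normals converge uniformly to $\nu$. We call them \textit{polyhedral approximations} of $\varphi$.

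\begin{proposition}\label{prop:approx}
Every sufficiently close polyhedral approximation $L'$ of $\varphi$ satisfies $\kappa(L')=\kappa(\varphi)$.
\end{proposition}
\begin{proof}
Fix a small closed ball $B\subset S^n$ such that $B$ and $-B$ are disjoint from $\nu(M)$. The following arguments are uniform in $\xi\in B$, so we may take $\xi\in B$ general for $L'$.

The function $\langle\xi,f'-\varphi\rangle$ on $M$ is small and has a small Lipschitz constant. In a fixed collar of the regular level $\{\langle\xi,\varphi\rangle=0\}$, the function $\langle\xi,f'\rangle$ is therefore strictly monotone along the gradient lines of $\langle\xi,\varphi\rangle$. Outside the collar, the two functions have the same sign. So $(L')^\xi$ is homeomorphic to $M^\xi$.

For $\emptyset\neq\sigma\in L'$, let $D_\sigma\subset M$ be the dual cell. It has dimension $k(\sigma)$, and $\partial D_\sigma=\sum_uD_{\sigma u}$. By the crossing rule, $D_\sigma\mapsto w_\sigma[S_\sigma]$ is a chain map modulo two. It sends $0$-cells to points, and it sends the fundamental cycle $\sum_uD_u$ to the Gauss image of $L'$. Let $P_\sigma$ be the spherical convex hull of $\nu(D_\sigma)$ and the normals $\nu_F$ with $F\supseteq\sigma$. For a close approximation, these sets are small, contractible, and disjoint from $\pm B$. Moreover, $P_\tau\subseteq P_\sigma$ whenever $D_\tau\subseteq D_\sigma$. By Lemma~\ref{lem:support}, they carry our chain map, and they also carry the one induced by $\nu$.

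By the acyclic carrier theorem, the Gauss image of $L'$ is homologous to $\nu_*[M]$ in $S^n\setminus\{\pm\xi\}$. Its intersection number with $\Gamma$ is $w(\xi)-w(-\xi)$, because it is the boundary of $w[S^n]$. Thus $w(\xi)-w(-\xi)=d(\xi)$ in $\Z_2$, and the claim follows from \eqref{eq:kappa} and Lemma~\ref{lem:smooth}.
\end{proof}

\subsection{Smooth companions of polyhedral links}\label{sec:companion}

\begin{lemma}\label{lem:companion}
Every immersed link has a smooth companion.
\end{lemma}
\begin{proof}
We first construct the usual abstract neighborhood of an immersion. Fix a metric on $L$, and choose $r>0$ such that $f(x)\neq f(y)$ whenever $0<\operatorname{dist}(x,y)\leq2r$. By compactness, there is an $\varepsilon>0$ such that the open $\varepsilon$-balls $B_x$ and $B_y$ around $f(x)$ and $f(y)$ are disjoint whenever $r\leq\operatorname{dist}(x,y)\leq2r$. In the disjoint union of all $B_x$, we glue $B_x$ to $B_y$ along their intersection in $S^n$ if $\operatorname{dist}(x,y)<r$. This relation is transitive by the choice of $\varepsilon$.

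The quotient $U$ comes with a local homeomorphism $\Phi\colon U\to S^n$. It is Hausdorff, since two distinct points with the same image lie in two balls that are not glued at all. The map $x\mapsto f(x)\in B_x$ is continuous and injective, so it embeds $L$ in $U$. We keep only finitely many balls that cover $L$. Then $U$ is an oriented smooth manifold, and $\Phi$ is a local diffeomorphism extending $f$.

The hypersurface $L\subset U$ is locally flat by Lemma~\ref{lem:ball}, and it is two-sided because it is oriented. By Brown's theorem, we may shrink $U$ to a bicollar $L\times(-1,1)$, with the normals pointing to the negative side. Approximate the collar coordinate on $U$ within $1/10$ by a smooth function $t$, and choose a regular value $s$ of $t$ close to $1/2$. Then $M:=\{t=s\}$ is a closed smooth hypersurface, and $W:=(L\times[0,1))\cap\{t\leq s\}$ is a compact manifold with boundary $L\sqcup M$. So $\Phi|_M$, oriented by the outer normal of $W$, is a smooth companion.
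\end{proof}

\begin{proposition}\label{prop:Hopf}
If $\varphi\colon M\to S^n$ is a smooth companion of the immersed link $L$, then
\[\kappa(L)=\chi_{1/2}(L)+h(\varphi).\]
\end{proposition}
\begin{proof}
We enlarge $W$ by an outer collar along $M$ and extend $\Phi$ along the normal geodesics, so that $M$ has a tubular neighborhood. A close polyhedral approximation $L'$ of $\varphi$ lifts to this neighborhood. Its projection to $M$ is piecewise $C^1$-close to the identity and hence a homeomorphism. So $L'$ is a graph over $M$, and $L\sqcup L'$ bounds a manifold homeomorphic to $W$. We apply Proposition~\ref{prop:bound} to this manifold and reduce \eqref{eq:bound} modulo two. Together with Proposition~\ref{prop:approx}, this gives
\begin{equation}\label{eq:cob1}
\kappa(L)+\kappa(\varphi)=\kappa(L\sqcup L')=\chi(W)\quad\text{in }\Z_2 .
\end{equation}

We compute the parity of $\chi(W)$ as in \cite[\S5]{KM63}. Let $l=n/2$. Adding up the dimensions in the exact sequence
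\[H_l(W)\xrightarrow{\;j\;}H_l(W,\partial W)\to H_{l-1}(\partial W)\to H_{l-1}(W)\to\dots\to H_0(W,\partial W)\to0\]
and using $\dim H_q(W,\partial W)=\dim H_{n-q}(W)$, we find $\operatorname{rank}j=\chi(W)+\chi_{1/2}(\partial W)$ in $\Z_2$. The rank of $j$ is the rank of the intersection form on $H_l(W)$. The interior of $W$ is a smooth manifold whose tangent bundle is pulled back from $S^n$ and hence stably trivial. So its Wu class $v_l$ vanishes, and $x\cdot x=\langle v_l,x\rangle=0$ for all $x\in H_l(W)$. An alternating form has even rank, so
\begin{equation}\label{eq:cob2}
\chi(W)=\chi_{1/2}(L)+\chi_{1/2}(M)\quad\text{in }\Z_2 .
\end{equation}
The claim follows from \eqref{eq:cob1}, \eqref{eq:cob2}, and Theorem~\ref{th:quoted}~(i).
\end{proof}

\subsection{Multiple points}\label{sec:multiple}

\begin{lemma}\label{lem:multiple}
A generic immersed link has a self-transverse smooth companion whose number of $n$-fold points is congruent to $\theta(\vw)$ modulo two.
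\end{lemma}
\begin{proof}
We take $M\subset W\subset U$ from the proof of Lemma~\ref{lem:companion}. After a small isotopy of $M$ in $U$, the immersion $\Phi|_M$ is self-transverse. Let $\rho_0$ and $\rho_1$ be the signed distances from $L$ and $M$ in $U$, with signs chosen such that they agree in sign outside $W$. Then all zeros of $\rho_t:=(1-t)\rho_0+t\rho_1$, $t\in[0,1]$, lie in $W$.

Let $Y$ be the space of $n$-element subsets of $U$ on which $\Phi$ is constant. Since $\Phi$ induces a local homeomorphism $Y\to S^n$, this is a smooth $n$-manifold. It carries a vector bundle of rank $n$ whose fiber over $y$ is the space of real functions on the set $y$. By restriction, $\rho_t$ defines a continuous section $s_t$ of this bundle.

The subsets of $W$ form a compact part of $Y$, because the distance between distinct points of $W$ with the same image is bounded away from zero. This compact part contains the zeros of all $s_t$. The zeros of $s_0$ and $s_1$ correspond to the $n$-fold points of $L$ and $M$. Near them, the sections are smooth and transverse to zero, by genericity and self-transversality. The number of zeros modulo two is invariant under a homotopy with compact zero set, which proves the lemma.
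\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Exactly one winding number function satisfies \eqref{eq:immersed} with $c\in\{0,1\}$. Since $L$ is a sphere, $\chi_{1/2}(L)=1$. So for every smooth companion $\varphi$, Proposition~\ref{prop:Hopf} gives
\[c=1+\kappa(L)=h(\varphi)\quad\text{in }\Z_2 .\]
In particular, $c(\vw)=c$ does not depend on the companion. Integrating \eqref{eq:immersed}, we obtain $\int_{S^n}w=K(\vw)+c(\vw)\,\omega_n/2$, which implies \eqref{eq:main}.

Part (i) is Equation~\eqref{eq:bound} for the ball $W=\Omega_\emptyset$. Part (ii) follows from Theorem~\ref{th:quoted}~(ii). Part (iv) follows from Lemma~\ref{lem:multiple} and Theorem~\ref{th:quoted}~(iii).

For (iii), embedded stars give the value $0$. If $n\in\{2,4,8\}$, then $S^{n-1}$ is parallelizable. So there is a fiberwise injective linear map $TS^{n-1}\to\R^n$ whose image is a fixed hyperplane. By the Smale--Hirsch theorem \cite{Hi59}, it is homotopic through fiberwise injective maps to the differential of an immersion $S^{n-1}\to\R^n$. The Gauss map of this immersion is null-homotopic. Let $\varphi$ be its composition with the inverse stereographic projection. The latter identifies the part of $V$ where $x$ is not the pole with $\R^n\times S^{n-1}$. Hence $(\varphi,\nu)$ is null-homotopic, and $\kappa(\varphi)=0$. By Proposition~\ref{prop:approx}, a close polyhedral approximation of $\varphi$ is the link of a star with $c(\vw)=1$.
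\end{proof}

\begin{remark}
The same proof applies to an immersed link $L$ that is not a sphere. Then \eqref{eq:main} holds with $1+\chi_{1/2}(L)+h(\varphi)$ in place of $c(\vw)$. For even $n\neq2,4,8$, the algebraic volume modulo $\omega_n$ is therefore intrinsic for all immersed links.
\end{remark}

\section{Singular links and odd dimensions}\label{sec:limits}

Theorem~\ref{th:main} assumes that the link is immersed and that $n$ is even. We drop the first assumption in Section~\ref{sec:singular} and the second one in Section~\ref{sec:odd}.

\subsection{Vertex stars with singular links}\label{sec:singular}

If the link is not immersed, then it has a singular vertex $u$. Adding $1$ to $w_u$ and the indicator function of $\{\langle\xi,u\rangle<0\}$ to $w_\emptyset$ yields another Gauss system and changes the algebraic volume by $\omega_n/2$. So the two cases of Theorem~\ref{th:main} can no longer be distinguished without further choices. However, the theorem still controls the leading weights in \eqref{eq:volume}.

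We need one observation. If $k(\sigma)$ is odd, then $L_\sigma$ is a closed manifold of even dimension. As in the proof of \eqref{eq:bound}, Poincar\'e duality gives $\chi(L_\sigma^\xi)+\chi(L_\sigma^{-\xi})=\chi(L_\sigma)$. If $L_\sigma$ is a sphere, adding \eqref{eq:general} for $\xi$ and $-\xi$ thus leaves
\begin{equation}\label{eq:odd}
\sum_{\tau\supseteq\sigma}(-1)^{|\tau|-|\sigma|}c(\tau)\bigl(H(\tau\setminus\sigma,\xi)+H(\tau\setminus\sigma,-\xi)\bigr)=0 .
\end{equation}

\begin{corollary}\label{cor:maximal}
Let $\sigma\neq\emptyset$ be a maximal singular simplex. If $k(\sigma)$ is odd, then $c(\sigma)=0$. If $k(\sigma)$ is even, then $c(\sigma)$ is congruent modulo two to the Hopf invariant of any smooth companion of $f_\sigma$. In particular, $c(\sigma)$ can be odd only in codimensions $2$, $4$, and $8$.
\end{corollary}
\begin{proof}
In the first case, \eqref{eq:odd} reads $2c(\sigma)=0$. In the second case, we apply Theorem~\ref{th:main} to the normal star of $\sigma$, whose link is an immersed sphere.
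\end{proof}

For $n=4$, the weights at all non-empty simplices can be computed. Suppose that all simplices of codimension one are regular, as is the case if any five of the vectors $u$ are linearly independent. The normal star of an edge $e$ of $L$ then has an immersed polygon as its link. We call $e$ \textit{odd} if its correction term is $1$. For a generic polygon, this means that the number of crossings is odd. Let $\alpha_e$ be the angle of the two-dimensional face $C_e$.

\begin{corollary}\label{cor:four}
In this situation, let $w_e$ be normalized as in Theorem~\ref{th:main} for each edge $e$. Then every Gauss system containing these functions satisfies
\[\int_{S^4}w_\emptyset(\xi)\,d\xi\equiv K(\vw)-\frac{2\pi}{3}\sum_{e\textnormal{ odd}}\alpha_e\pmod{4\pi^2/3}.\]
\end{corollary}
\begin{proof}
We have $c(e)=1$ for odd edges and $c(e)=0$ for the others. At a vertex $u$, Equation~\eqref{eq:odd} gives $2c(u)=\sum_{e\ni u}c(e)$. Hence $\sum_uc(u)=\sum_ec(e)$. Since $\gamma(u)=1/2$ and $\gamma(e)=1/2-\alpha_e/(2\pi)$, the sum in \eqref{eq:volume} equals $c(\emptyset)-\sum_{e\text{ odd}}\alpha_e/(2\pi)$. It remains to insert $\omega_4=8\pi^2/3$.
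\end{proof}

\subsection{Vertex stars of odd dimension}\label{sec:odd}

For a smooth hypersurface of odd dimension $n\geq3$, the Jacobian of the Gauss map is intrinsic up to sign. For vertex stars this fails, even if they are embedded.

\begin{example}
Let $e_0,\dots,e_n$ be the standard basis of $\R^{n+1}$. Take the boundary of the spherical simplex spanned by it, and subdivide the facet $e_1\cdots e_n$ by a new vertex $u$. Placing $u$ in the direction of $e_1+\dots+e_n\pm e_0$ gives two embedded stars whose corresponding faces are congruent. Let $A_\pm$ be the integrals of their functions $w_\emptyset$. Let $\beta$ be the volume of
\[R:=\{\xi\in S^n:\xi_1,\dots,\xi_n>0,\ \xi_0+\xi_1+\dots+\xi_n<0\},\]
so that $0<\beta<2^{-n-1}\omega_n$.

For the minus sign, $\Omega_\emptyset$ is convex. Its polar is the negative orthant with a congruent copy of $R$ removed, so $A_-=2^{-n-1}\omega_n-\beta$. For the plus sign, $\Omega_\emptyset$ is the join of the edge $e_0u$ with the boundary of $e_1\cdots e_n$. The sum \eqref{eq:euler} is multiplicative under joins. Hence $w_\emptyset$ equals $1$ on the negative orthant, $-(-1)^n$ on $R$, and $0$ elsewhere, and $A_+=2^{-n-1}\omega_n-(-1)^n\beta$.

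For even $n$, the two volumes agree, as Theorem~\ref{th:main} requires. For odd $n$, they are different numbers in $(0,2^{-n}\omega_n)$, so $A_+\not\equiv\pm A_-$ even modulo $\omega_n/2$.
\end{example}

\end{document}
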